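\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumitem,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\bb}{\mathbf b}
\newcommand{\hI}{\widehat I}
\newcommand{\hW}{\widehat W}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\title[Limit processes of Gaussian subordination]{The limit processes of Gaussian subordination under an arbitrary spectrum}
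\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a function of a stationary Gaussian sequence $\{X_\ell\}_{\ell\in\Z}$. Limit theorems for the partial sums of $G(X_\ell)$ start from a hypothesis on the spectrum of $X$. We drop this hypothesis and ask which limits are possible. When $G$ is not odd, or is a polynomial, we show that every stochastically continuous limit point is the time integral of a Wick series in independent stationary Gaussian noises. We then turn to limits along the whole sequence. If the second Hermite coefficient of $G$ is non--zero and the covariance tends to zero, we obtain the exact list of those with index $H<1$: a fractional Brownian motion plus countably many independent real or complex Rosenblatt processes. For the other functions $G$, we show that the noises have to be fractional, provided the convergence also holds for correlated copies of $X$. Power laws in the spectrum, which the non--central limit theorems assume, are thus forced on the limit.
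\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X=\{X_\ell\}_{\ell\in\Z}$ be a stationary sequence of standard normal variables that are jointly Gaussian, with covariance
\[
r(\ell)=\int_{\R/2\pi\Z}\rme^{\rmi\ell\lambda}\mu(\rmd\lambda).
\]
A non--zero function $G$ with $\E G(X_0)=0$ and $\E G(X_0)^2<\infty$ has a Hermite expansion
\[
G=\sum_{q\ge1}\frac{c_q}{q!}H_q,\qquad \sum_{q\ge1}\frac{c_q^2}{q!}<\infty,
\]
and the first index $q_0$ with $c_{q_0}\ne0$ is its \emph{Hermite rank}. Put $S_m=\sum_{0\le\ell<m}G(X_\ell)$ for $m\ge0$ and $S_m=-\sum_{m\le\ell<0}G(X_\ell)$ for $m<0$. Given constants $A_n>0$, we study
\begin{equation}\label{e:Zn}
Z_n(t)=S_{[nt]}/A_n,\qquad t\in\R .
\end{equation}

Two theorems govern the subject. If $\sum|r(\ell)|^{q_0}<\infty$ and $A_n=\sqrt n$, the limit is a Brownian motion \citep{BM}. If $r(\ell)\sim\ell^{2d-1}$ and $0<q_0(1-2d)<1$, the limit is the Hermite process of order $q_0$ \citep{T75,DM,T79}.

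Other spectra produce other limits. Singularities at non--zero frequencies were considered by \citet{R81}, \citet{Gi} and \citet{ILRS}. Spectral conditions for normality were given by \citet{MN} and \citet{Ga}. Other statistics produce other limits as well. \citet{CRTT} studied the wavelet scalogram of $G(X)$ under a power law spectrum, for two classes of functions $G$. They found that several terms of the chaos expansion compete, and that the winner may converge in a chaos whose order is not the one suggested by the Hermite rank.

All these works fix a model and compute its limit. They leave open the opposite question, which L\'evy and Khinchin answered for independent summands: \emph{which processes can be limits at all?} We address it for the basic statistic \eqref{e:Zn}.

The answers known to us are of a general nature. A limit along the whole sequence is self--similar \citep{La}. A limit of Gaussian polynomials of bounded degree is again a Gaussian polynomial, by a theorem of \citet{HMP}. \citet{As1} made this more precise by splitting the kernels into asymptotically Gaussian factors, called primitive. The last two results hold for arbitrary kernels, so they do not say how the limit depends on time or how it is related to $\mu$. We prove the following.
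\begin{itemize}
\item For every $\mu$, if $G$ is not odd or is a polynomial, each stochastically continuous limit point of $Z_n$ has the form
\[
Z(t)=\int_0^t :\!P(\xi_1(s),\xi_2(s),\dots)\!:\rmd s,
\]
where the $\xi_i$ are independent stationary Gaussian noises (Theorem~\ref{th:1}).
\item If $c_2\ne0$ and $r(\ell)\to0$, each limit along the whole sequence is a fractional Brownian motion plus a sum of independent Rosenblatt processes. We say exactly which such sums with index $H<1$ occur (Theorem~\ref{th:2}).
\item For general $G$, the noises in a limit along the whole sequence have power law spectra, provided the convergence extends to correlated copies of $X$ (Theorem~\ref{th:3}).
\end{itemize}

The noises come from the \emph{resonances} of $\mu$. These are frequencies, allowed to move with $n$, at which a convolution power $\mu^{*k}$ carries enough mass to affect the variance of $S_n$. We extract them by concentration--compactness, in the manner of \citet{Li}. They give an explicit and translation invariant form of the primitive decomposition of \citet{As1}. The main difficulty for the last two results is that a self--similar sum of independent pieces need not have self--similar pieces. We overcome it by attaching a compact operator to each resonance. Its eigenvalues vary continuously with the scale and stay in a countable set, so they cannot move.

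Section~\ref{s:wick} defines the limit processes and Section~\ref{s:main} contains the results. Section~\ref{s:dec} sets up the spectral representation of $Z_n$. Resonances are constructed in Section~\ref{s:res}, and the terms they generate are identified in Section~\ref{s:lead}. The theorems are proved in Section~\ref{s:proofs}, using technical lemmas collected in Section~\ref{s:tech}. Appendix~\ref{s:app} recalls what we need about multiple integrals.

\section{Gaussian noises and Wick processes}\label{s:wick}

Let $\cA$ be a countable set with an involution $a\mapsto\bar a$. Let $N_a$, $a\in\cA$, be Radon measures on $\R$ such that $N_{\bar a}$ is the reflection $\check N_a$ of $N_a$. Consider centered, jointly Gaussian random measures with
\[
\overline{\hW_a(B)}=\hW_{\bar a}(-B),\qquad
\E\big[\hW_a(B)\overline{\hW_b(B')}\big]=\1_{\{a=b\}}N_a(B\cap B').
\]
We call the formal stationary process $\xi_a(t)=\int\rme^{\rmi tx}\hW_a(\rmd x)$ a \emph{noise}. It is \emph{real} if $a=\bar a$, and \emph{complex} otherwise. One has $\xi_{\bar a}=\overline{\xi_a}$, and noises belonging to different pairs $\{a,\bar a\}$ are independent.

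For $\bb=(b_1,\dots,b_m)\in\cA^m$, write
\[
\hI^{\bb}(\varphi)=\int\varphi(x_1+\dots+x_m)\,\hW_{b_1}(\rmd x_1)\cdots\hW_{b_m}(\rmd x_m),
\qquad N_\bb=N_{b_1}*\dots*N_{b_m},
\]
and let $e_t(x)=(\rme^{\rmi tx}-1)/(\rmi x)$.

\begin{definition}
Let $\kappa(\bb)$ be real coefficients, invariant under permutations of $\bb$ and under $\bb\mapsto\bar\bb$. Suppose that $F=\sum_{m\ge1}m!\sum_{\bb\in\cA^m}\kappa(\bb)^2N_\bb$ integrates $(1+x^2)^{-1}$. For $\varphi\in L^2(F)$, put
\begin{equation}\label{e:Y}
Y(\varphi)=\sum_{m\ge1}\sum_{\bb\in\cA^m}\kappa(\bb)\hI^\bb(\varphi),
\quad\text{so that}\quad \E|Y(\varphi)|^2=\int|\varphi|^2\rmd F .
\end{equation}
The process $Z(t)=Y(e_t)$ is called a \emph{Wick process}. Its \emph{degree} is the supremum of the lengths of the $\bb$ with $\kappa(\bb)\ne0$.
\end{definition}

Formally, $Z(t)=\int_0^t\sum_\bb\kappa(\bb):\!\xi_{b_1}(s)\cdots\xi_{b_m}(s)\!:\rmd s$. All the noises are evaluated at the same time $s$.

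A Radon measure $N$ is \emph{homogeneous of degree $\alpha$ about $z$} if $N(z+sB)=s^\alpha N(z+B)$ for all $s>0$ and all Borel sets $B$. For $z=0$ and $\alpha=0$, such a measure is a point mass at $0$. For $z=0$ and $\alpha>0$, it has the form
\begin{equation}\label{e:frac}
N(\rmd x)=\big(C^+\1_{\{x>0\}}+C^-\1_{\{x<0\}}\big)|x|^{\alpha-1}\rmd x .
\end{equation}
A noise is \emph{fractional of degree $\alpha$} if its measure is homogeneous of degree $\alpha$ about $0$.

\begin{definition}
A Wick process is \emph{fractional with index $H$} if each noise $\xi_a$ is fractional, of some degree $\alpha_a$, and $\alpha_{b_1}+\dots+\alpha_{b_m}=2-2H$ whenever $\kappa(\bb)\ne0$.
\end{definition}

A change of variables shows that such a process is $H$--self--similar.

\medskip
\noindent\textbf{Examples}
\begin{enumerate}[label=\arabic*)]
\item One real noise of degree $(2-2H)/q$ and the monomial $:\!\xi^q\!:$ give the Hermite process of order $q$. For $q=1$ this is the fractional Brownian motion $B_H$, and $B_1$ is a line with Gaussian slope.
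\item Let $1/2<H\le1$ and let $\xi$ be fractional of degree $1-H$. We call $\int_0^t:\!|\xi(s)|^2\!:\rmd s$ a \emph{real} or \emph{complex Rosenblatt process} of index $H$, according to the nature of $\xi$. In the complex case, $C^+$ and $C^-$ in \eqref{e:frac} may differ.
\item Take three independent complex noises with $C^-=0$ and degrees $\alpha_i>0$ such that $\alpha_1+\alpha_2+\alpha_3<2$. Then $\operatorname{Re}\int_0^t\xi_1\xi_2\xi_3\,\rmd s$ is fractional with index $H=1-(\alpha_1+\alpha_2+\alpha_3)/2$. This index can be any number in $(0,1)$.
\end{enumerate}

\section{Main results}\label{s:main}

Convergence of processes always refers to finite--dimensional distributions.

\medskip
\noindent\textbf{Assumptions A}
\begin{enumerate}[label=(\roman*)]
\item At least one of the following holds: $c_q\ne0$ for some even $q$, that is, $G$ is not odd; $G$ is a polynomial; $\sum_\ell|r(\ell)|^p<\infty$ for some $p$.
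\item Along some subsequence, $Z_n$ converges to a process $Z$ which is continuous in probability.
\end{enumerate}

\subsection{Limit points}

\begin{theorem}\label{th:1}
Under Assumptions A, $Z$ has the law of a Wick process. Its degree is finite if $G$ is a polynomial or if $r(\ell)\to0$.

Moreover, each noise is labelled by an \emph{order} $k(a)\ge1$ and a \emph{frequency} $\omega(a)$ in a countable abelian group, and these two labels determine $a$. If $\kappa(\bb)\ne0$, then $\sum_i\omega(b_i)=0$, and $\kappa(\bb)$ has the sign of $c_q\ne0$, where $q=\sum_ik(b_i)$.
\end{theorem}

The proof is in Section~\ref{s:p1}, where the coefficients are given by \eqref{e:kappa}.

\medskip
\noindent\textbf{Remarks.}
\begin{enumerate}[label=\arabic*.]
\item If $G$ is not odd, or is a polynomial, nothing is required of $X$. The measure $\mu$ may be singular or have atoms.
\item The proof also gives the large scale behavior of the wavelet coefficients $W_{j,k}=\sum_\ell h_j(\gamma_jk-\ell)G(X_\ell)$. Suppose that the $\gamma_j$ lie in the subsequence, and that $\gamma_j^{-1/2}\widehat h_j(x/\gamma_j)$ is bounded by $C/(1+|x|)$ for $|x|\le\pi\gamma_j$ and tends to $\widehat h_\infty(x)$ locally uniformly. Then $\gamma_j^{1/2}W_{j,k}/A_{\gamma_j}$ converges to $Y(\rme^{\rmi k\cdot}\,\widehat h_\infty)$, jointly in $k$. Scalograms with a growing number of coefficients are not treated here.
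\end{enumerate}

We call $Z$ a \emph{scaling limit} if Assumption A(ii) holds along the whole sequence, $A_n\to\infty$, and $Z(1)$ is not almost surely zero. By \citet{La}, there is then $H>0$ such that $A_{[sn]}/A_n\to s^H$ and $Z$ is $H$--self--similar. Under Assumption A(i), the variance of $Z$ is finite, so $H\le1$.

\subsection{The second Hermite coefficient of $G$ is non--zero}

This is the generic case. It contains $\rme^x$, $|x|$, $\log x^2$ and $\1_{\{x>u\}}$ with $u\ne0$, after centering.

\begin{theorem}\label{th:2}
Suppose that $c_2\ne0$.
\begin{enumerate}[label=(\alph*)]
\item If $r(\ell)\to0$ and $Z$ is a scaling limit, then $1/2\le H\le1$ and $Z$ has the law of
\begin{equation}\label{e:list}
\sigma B_H+\sgn(c_2)\sum_i\mathcal R_i .
\end{equation}
Here $\sigma\ge0$, the $\mathcal R_i$ are Rosenblatt processes of index $H$, all terms are independent, and the sum is at most countable and converges in $L^2$. The sum is empty if $H=1/2$. At most two of the $\mathcal R_i$ are real, and at most one if $c_1\ne0$.
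\item Conversely, every non--zero process of this form with $H<1$ is the scaling limit of \eqref{e:Zn} for some $X$ having a spectral density.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{s:p2}.

\subsection{General functions $G$}

Let $(\rho_{ij})_{i,j\le l}$ be a correlation matrix. \emph{Correlated copies} of $X$ are jointly Gaussian centered sequences $X^1,\dots,X^l$ with $\E X^i_\ell X^j_{\ell'}=\rho_{ij}r(\ell-\ell')$. Let $Z^i_n$ be the process \eqref{e:Zn} built on $X^i$. We say that the convergence \emph{extends to correlated copies} if $(Z_n^1,\dots,Z_n^l)$ converges along the whole sequence, for every $l$ and every $(\rho_{ij})$. The two classical theorems have this property, since they hold for Gaussian vectors \citep{Ar,Ma19}.

\begin{theorem}\label{th:3}
Suppose that Assumption A(i) holds, that $Z$ is a scaling limit with index $H$, and that the convergence extends to correlated copies. Then $Z$ has the law of a fractional Wick process with index $H$.
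\end{theorem}

The proof is in Section~\ref{s:p3}. We do not know whether the hypothesis on copies can be removed, beyond the case covered by Theorem~\ref{th:2}. Nor do we determine, when $c_2=0$, exactly which fractional Wick processes are attained.

\medskip
\noindent\textbf{Example.} The following construction, in the spirit of \citet{R81} and \citet{Gi}, shows that complex noises with different degrees are needed. Take $G=H_3$ and $(\lambda_1,\lambda_2,\lambda_3)=(0.1,\,0.3,\,-0.4)$. Let the spectral density be proportional to $(\lambda-\lambda_i)^{\alpha_i-1}$ on $(\lambda_i,\lambda_i+0.01)$, extended by symmetry and by zero elsewhere.

Three frequencies in the support have a sum of modulus at least $0.07$, unless they lie near $\pm(\lambda_1,\lambda_2,\lambda_3)$ in some order. The other triples therefore contribute a bounded variance to $S_n$. The change of variables $x_i=n(\lambda-\lambda_i)$ and dominated convergence show that $n^{-H}S_{[nt]}$ tends to a multiple of the process in Example 3) of Section~\ref{s:wick}. So $H_3(X)$ has non--Gaussian scaling limits of every index in $(0,1)$. For $H=1/2$, the limit has the covariance of Brownian motion and lies in the third chaos.

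\section{The spectral decomposition}\label{s:dec}

From now on Assumptions A hold, and $n$ runs along the subsequence in (ii). We pass to further subsequences when needed. The letter $C$ denotes constants independent of $n$.

Let $\T_n=\R/2\pi n\Z$. Write $|x|$ for the distance from $x\in\T_n$ to $0$, and $B(u,L)$ for the closed arc with center $u$ and radius $L$. For a measure $M$, put $M[u,L]=M(B(u,L))$. We often use
\begin{equation}\label{e:conv}
M[u,L]\,M'[u',L']\le(M*M')[u+u',L+L'] .
\end{equation}
A function in $C_c(\R)$ is viewed as a function on $\T_n$ for large $n$.

Let $\nu_n$ be the image of $\mu$ under $\lambda\mapsto n\lambda$, and let $\hI_q$ be the multiple integrals with control measure $\nu_n$. With $\Sigma_q(x)=x_1+\dots+x_q$, we have $H_q(X_\ell)=\hI_q(\rme^{\rmi\ell\Sigma_q/n})$. Hence $Z_n(t)=Y_n(D_{n,t})$, where
\[
Y_n(\varphi)=\sum_{q\ge1}\frac{nc_q}{q!A_n}\hI_q(\varphi\circ\Sigma_q),\qquad
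D_{n,t}(x)=\frac{\rme^{\rmi[nt]x/n}-1}{n(\rme^{\rmi x/n}-1)} .
\]
Note that $|D_{n,t}(x)|\le\pi/|x|$ and that $D_{n,t}\to e_t$ locally uniformly. For $k\ge0$, define
\[
M_{n,k}=\nu_n^{*k},\qquad \beta_{n,q}=\frac{n^2c_q^2}{q!A_n^2},\qquad
\Theta_{n,k}=\sum_{q\ge\max(k,1)}\beta_{n,q}M_{n,q-k},\qquad F_n=\Theta_{n,0},
\]
with $M_{n,0}=\delta_0$. These measures are symmetric. One has $\E|Y_n(\varphi)|^2=\int|\varphi|^2\rmd F_n$ and
\begin{equation}\label{e:Theta}
M_{n,k-j}*\Theta_{n,k}\le\Theta_{n,j},\qquad 0\le j\le k .
\end{equation}

Write $\sigma_m^2=\Var S_m$. A superscript $>Q$ means that only the chaos orders $q>Q$ are kept.

\begin{lemma}\label{l:tail}
There are $\varepsilon_Q\to0$ such that $\Var S_m^{>Q}\le\varepsilon_Q\sigma_m^2$ for all $m\ge1$. If $G$ is not an odd polynomial, there is $p\ge1$ such that
\begin{equation}\label{e:p}
\sum_{|\ell|<m}(m-|\ell|)\,|r(\ell)|^p\le C\sigma_m^2,\qquad m\ge1 .
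\end{equation}
Any even $p$ with $c_p\ne0$ will do.
\end{lemma}

\begin{proof}
The first claim is trivial for polynomials. In general,
\[
\sigma_m^2=\sum_q\frac{c_q^2}{q!}\sum_{|\ell|<m}(m-|\ell|)r(\ell)^q,
\]
and each inner sum is non--negative. This gives \eqref{e:p} for even $p$ with $c_p\ne0$. If some power of $r$ is summable, then $|r(\ell)|<1$ for $\ell\ne0$. If in addition $G$ is not a polynomial, there is $p$ with $c_p\ne0$ and $\sum_{\ell\ne0}|r(\ell)|^p\le1/2$, and \eqref{e:p} holds again. Finally, \eqref{e:p} gives the first claim, with $\varepsilon_Q=C\sum_{q>Q}c_q^2/q!$ for $Q\ge p$.
\end{proof}

\begin{lemma}\label{l:L2}
For every $t$, $\E Z_n(t)^2\to\E Z(t)^2<\infty$. For every $L$,
\[
\limsup_nF_n[0,L]<\infty,\qquad \lim_{Q\to\infty}\limsup_nF_n^{>Q}[0,L]=0 .
\]
Moreover, $\displaystyle\lim_{L\to\infty}\limsup_n\int_{|x|>L}|x|^{-2}F_n(\rmd x)=0$.
\end{lemma}

\begin{proof}
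By Lemma~\ref{l:tail} and hypercontractivity, the variables $S_m^2/\sigma_m^2$ with $\sigma_m>0$ are uniformly integrable. In particular, $\mathbb P(|S_m|\ge\sigma_m/2)\ge c>0$. Since $Z_n(t)$ is tight, its variance is bounded, and it converges to $v(t)=\E Z(t)^2$. Also $\mathbb P(|Z(t)|\ge\sqrt{v(t)}/2)\ge c$, so $v(t)\to0$ as $t\to0$.

For large $n$ we have $|D_{n,1/L}|\ge1/(2L)$ on $B(0,L)$. Together with Lemma~\ref{l:tail}, this gives the two statements about $B(0,L)$.

Now choose $\delta$ with $v\le\varepsilon$ on $[0,2\delta]$. By pointwise convergence, all but $o(n)$ integers $m\in[0,2n\delta]$ satisfy $\sigma_m^2\le2\varepsilon A_n^2$. For large $n$, every integer $m\in[0,n\delta]$ is a difference of two such integers. By stationarity, $\sigma_m^2\le8\varepsilon A_n^2$. On the other hand,
\[
\frac{\sigma_m^2}{A_n^2}\ge\int\frac{4\sin^2(mx/2n)}{|x|^2}F_n(\rmd x).
\]
For $|x|\ge7/\delta$ and large $n$, the average of $4\sin^2(mx/2n)$ over $0\le m<[n\delta]$ is at least $1$. Hence $\int_{|x|\ge7/\delta}|x|^{-2}\rmd F_n\le8\varepsilon$.
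\end{proof}

\section{Preliminary results on resonances}\label{s:res}

Put $p_{n,k}(u,L)=M_{n,k}[u,L]\,\Theta_{n,k}[-u,L]$. This measures the contribution to the variance of $k$ frequencies whose sum is near $u$. A sequence $u_n\in\T_n$ is a \emph{resonance of order $k\ge1$} if $\liminf_np_{n,k}(u_n,L)>0$ for some $L$.

\begin{proposition}\label{p:res}
Along a subsequence, there are resonances $u^a=(u_n^a)$ of orders $k(a)$, indexed by a countable set $\cA$ with an involution, with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item Every finite integer combination of the $u^a_n$ tends to $0$ or to infinity in modulus. If $a\ne b$ and $k(a)=k(b)$, then $|u_n^a-u_n^b|\to\infty$.
\item If $|v_n-u_n^a|\to\infty$ along a subsequence for all $a$ of order $k$, then $p_{n,k}(v_n,L)\to0$ along that subsequence, for every $L$.
\item $k(\bar a)=k(a)$ and $u_n^{\bar a}=-u_n^a$.
\end{enumerate}
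\end{proposition}

\begin{proof}
Fix integers $k,L\ge1$. Choose points $u_n^1,u_n^2,\dots$ successively. The point $u_n^j$ lies at distance more than $2L$ from the previous ones, and $p^j_n=p_{n,k}(u_n^j,L)$ is at least half the supremum over such points. When no point is available, put $u^j_n=0$ and $p_n^j=0$. The arcs $B(u_n^j,L)$ with $p_n^j>0$ are disjoint, so $\sum_jp_n^j\le F_n[0,2L]\le C$ by \eqref{e:Theta}.

Do this for all $k$ and $L$. By a diagonal extraction, we may assume that every $p_n^j$ converges, and that every integer combination of all these sequences either converges in $\R$ or tends to infinity. Keep the sequences with $\lim_np_n^j>0$. Among those of the same order at bounded distance from each other, keep only one.

Suppose that $p_{n,k}(v_n,L)\ge\varepsilon$ along a subsequence. Let $j$ be the first index with $\lim_np_n^j<\varepsilon/2$. For large $n$, the point $v_n$ is then within $2L$ of one of $u_n^1,\dots,u_n^{j-1}$. This proves (R2).

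In the group generated by the $u^a$, the convergent sequences form a subgroup on which the limit is a homomorphism into $\R$. Since $\R$ is divisible, it extends to a homomorphism $\pi$ on the whole group. Replacing $u_n^a$ by $u_n^a-\pi(u^a)$ gives (R1).

By symmetry, $-u^a$ is a resonance of order $k(a)$. By (R1) and (R2), there is a unique $\bar a$ of that order with $u_n^a+u_n^{\bar a}\to0$. A modification by $o(1)$ gives (R3).
\end{proof}

Let $\omega(a)$ be the class of $u^a$ in the group generated by these sequences, modulo the sequences tending to $0$. If $a=\bar a$, then $u_n^a\in\{0,\pi n\}$. So there are at most two such $a$ of each order.

Let $k=k(a)$. By \eqref{e:conv} and \eqref{e:Theta}, the product $M_{n,k}[u_n^a,L]\,\Theta_{n,k}[-u_n^a,L']$ is bounded for all $L,L'$. It is also bounded away from $0$ when $L,L'\ge L_a$, for a suitable $L_a=L_{\bar a}$. Put $w_n(a)=M_{n,k}[u_n^a,L_a]$. After an extraction, we have vague limits on $\R$,
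\begin{equation}\label{e:Ma}
w_n(a)^{-1}M_{n,k}(u_n^a+\cdot)\to M_a\ne0,\qquad
w_n(a)\,\Theta_{n,k}(-u_n^a+\cdot)\to\Theta_a\ne0 .
\end{equation}
Since $w_n(a)^{-1}\le C\,\Theta_{n,k}[-u_n^a,L_a]$, inequality \eqref{e:Theta} gives
\begin{equation}\label{e:key}
w_n(a)^{-1}M_{n,k-j}[u_n^a-v,L]\le C\,\Theta_{n,j}[-v,L+L_a],\qquad 1\le j\le k,\ v\in\T_n .
\end{equation}

Let $\cA_J\uparrow\cA$ be finite sets stable under the involution. Let $E_{n,k}^J$ be the union of the arcs $B(u_n^a,J)$ over the $a\in\cA_J$ of order $k$. The measure
\[
P_{n,k}^L(\rmd u)=\Theta_{n,k}[-u,L]\,M_{n,k}(\rmd u)
\]
has total mass at most $F_n[0,L]$.

\begin{lemma}\label{l:E}
Along a subsequence, there is $J_n\to\infty$ such that the symmetric sets $E_{n,k}=E_{n,k}^{J_n}$ satisfy, for all $k$ and $L$,
\begin{gather}
\lim_{J\to\infty}\limsup_nP_{n,k}^L(E_{n,k}\setminus E_{n,k}^J)=0,\label{e:P1}\\
\lim_n\ \sup_uM_{n,k}\big(B(u,L)\setminus E_{n,k}\big)\,\Theta_{n,k}[-u,L]=0 .\label{e:P2}
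\end{gather}
\end{lemma}

\begin{proof}
We may assume that $P_{n,k}^L(E^J_{n,k})$ converges for all integers $k,L,J$. The limit is bounded and non--decreasing in $J$. If $J_n$ grows slowly enough, $P_{n,k}^L(E_{n,k})$ tends to the supremum of these limits over $J$. This gives \eqref{e:P1}.

If $B(u,L)\not\subset E_{n,k}$, then $u$ is at distance at least $J_n-L$ from $u_n^a$, for each $a\in\cA_{J_n}$ of order $k$. So \eqref{e:P2} follows from (R2).
\end{proof}

Fix continuous functions $\eta_J$ with $\1_{[-J,J]}\le\eta_J\le\1_{[-J-1,J+1]}$, and put
\[
\eta_{n,k}^J(u)=\sum_{a\in\cA_J,\ k(a)=k}\eta_J(u-u_n^a).
\]
For large $n$, the summands have disjoint supports and $\1_{E^J_{n,k}}\le\eta_{n,k}^J\le\1_{E_{n,k}}$.

\section{Leading terms}\label{s:lead}

Let $x\in\T_n^k$. For $\cB\subset[k]=\{1,\dots,k\}$, write $x_\cB=\sum_{i\in\cB}x_i$. A non--empty set $\cB$ is \emph{resonant} if $x_\cB\in E_{n,|\cB|}$. It is \emph{minimal} if, in addition, it has no proper resonant subset. The next lemma is the reason why the limit is a polynomial in separate noises.

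\begin{lemma}\label{l:part}
Let $a$ have order $k$, and let $\lambda_n$ be the restriction of $w_n(a)^{-1}\nu_n^{\otimes k}$ to $\{x_{[k]}\in B(u_n^a,L)\}$. Outside a set whose $\lambda_n$--measure tends to $0$, the minimal sets form a partition of $[k]$.
\end{lemma}

\begin{proof}
For large $n$, the set $[k]$ is resonant. It is enough to show that, outside a small set, $\cB\setminus\cC$ is resonant or empty whenever $\cB$ and $\cC$ are resonant. Indeed, the resonant sets and $\emptyset$ then form a Boolean algebra, whose atoms are the minimal sets.

Fix $\cB$ and $\cC$ with $j=|\cB\setminus\cC|\ge1$ and $\cB\cap\cC\ne\emptyset$. By \eqref{e:key},
\begin{equation}\label{e:marg}
\text{the image of $\lambda_n$ under $x\mapsto x_\cB$ is at most $C\,P_{n,|\cB|}^{L+L_a}$},
\end{equation}
and likewise for $\cC$. In view of \eqref{e:P1}, it suffices to bound, for fixed $b,b',J$, the measure of the set where
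\[
x_\cB\in B(u_n^b,J),\qquad x_\cC\in B(u_n^{b'},J),\qquad x_{\cB\setminus\cC}\notin E_{n,j}.
\]
The sum of the coordinates outside $\cB$ lies in $B(u_n^a-u_n^b,J+L)$. Fix these coordinates and put $v=u_n^b-u_n^{b'}+x_{\cC\setminus\cB}$. Then $x_{\cB\cap\cC}\in B(u_n^b-v,J)$ and $x_{\cB\setminus\cC}\in B(v,2J)$. The measure is therefore at most
\[
w_n(a)^{-1}M_{n,k-|\cB|}[u_n^a-u_n^b,J+L]\ \sup_v\,M_{n,|\cB\cap\cC|}[u_n^b-v,J]\ M_{n,j}\big(B(v,2J)\setminus E_{n,j}\big).
\]
By \eqref{e:conv} and \eqref{e:key}, this is at most
\[
C\sup_v\,\Theta_{n,j}[-v,2J+L+L_a]\ M_{n,j}\big(B(v,2J)\setminus E_{n,j}\big),
\]
which tends to $0$ by \eqref{e:P2}.
\end{proof}

Let $\chi_{n,k}(x)$ be the indicator that no proper subset of $[k]$ is resonant. It is symmetric and even. For $a$ of order $k$ and $\psi\in C_c(\R)$, put
\[
g_n(a,\psi)(x)=(k!\,w_n(a))^{-1/2}\,\psi(x_{[k]}-u_n^a)\,\chi_{n,k}(x).
\]
The image of $w_n(a)^{-1}\chi_{n,k}\nu_n^{\otimes k}$ under $x\mapsto x_{[k]}-u_n^a$ is locally bounded. After an extraction, it converges vaguely to a measure $N_a\le M_a$, and $N_{\bar a}=\check N_a$. \emph{These measures define the limit noises.}

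\begin{lemma}\label{l:gauss}
Jointly over finitely many choices of $m$, $b_i$ and $\psi_i$, and with $q=\sum_ik(b_i)$,
\[
\hI_q\Big(\bigotimes_{i=1}^mg_n(b_i,\psi_i)\Big)\longrightarrow
\int\prod_{i=1}^m\psi_i(x_i)\,\hW_{b_i}(\rmd x_i)\quad\text{in law.}
\]
\end{lemma}

\begin{proof}
Let $V_n(a,\psi)=\hI_{k(a)}(g_n(a,\psi))$. By (R3), its conjugate is $V_n(\bar a,\overline{\psi(-\cdot)})$. By (R1),
\[
\E\big[V_n(a,\psi)\overline{V_n(b,\psi')}\big]\to\1_{\{a=b\}}\int\psi\overline{\psi'}\rmd N_a .
\]
Let $1\le j<k=k(a)$, and view $g_n(a,\psi)$ as the kernel of an operator from the last $k-j$ variables to the first $j$. On its support, $x_{[j]}\notin E_{n,j}$ and $x_{[k]}\in B(u_n^a,L)$ for some $L$. By Lemma~\ref{l:schur}, the square of the operator norm is at most
\[
Cw_n(a)^{-1}\sup_uM_{n,j}\big(B(u,1)\setminus E_{n,j}\big)\,M_{n,k-j}[u_n^a-u,L+1].
\]
This tends to $0$ by \eqref{e:key} and \eqref{e:P2}. Now apply Lemma~\ref{l:wick}.
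\end{proof}

Write $\bb\prec a$ if $\bb=(b_1,\dots,b_m)$ satisfies $\sum_ik(b_i)=k(a)$ and $\sum_i\omega(b_i)=\omega(a)$. Then $\prod_iw_n(b_i)\le Cw_n(a)$ by \eqref{e:conv}. After an extraction, we may define
\[
\gamma(a,\bb)=\frac1{m!}\Big(\frac{k(a)!}{\prod_ik(b_i)!}\,\lim_n\frac{\prod_iw_n(b_i)}{w_n(a)}\Big)^{1/2}.
\]

\begin{proposition}\label{p:U}
Jointly over finitely many $a\in\cA$ and $\varphi\in C_c(\R)$, with $k=k(a)$,
\[
U_n(a,\varphi):=(k!\,w_n(a))^{-1/2}\,\hI_k\big(\varphi(\Sigma_k-u_n^a)\big)
\longrightarrow\sum_{\bb\prec a}\gamma(a,\bb)\hI^\bb(\varphi)\quad\text{in law,}
\]
and the series converges in $L^2$. Moreover,
\begin{equation}\label{e:MN}
M_a=N_a+\sum_{m\ge2}\ \sum_{\bb\in\cA^m,\ \bb\prec a}m!\,\gamma(a,\bb)^2N_\bb .
\end{equation}
\end{proposition}

\begin{proof}
Multiply the kernel of $U_n(a,\varphi)$ by
\[
\sum_{\Pi}\ \prod_{\cB\in\Pi}\chi_{n,|\cB|}\big((x_i)_{i\in\cB}\big)\,\1_{E_{n,|\cB|}}(x_\cB),
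\]
where $\Pi$ runs over the partitions of $[k]$. This factor is bounded, and it equals $1$ when the minimal sets form a partition. By Lemma~\ref{l:part}, the integral changes by $o(1)$ in $L^2$.

Next replace each $\1_{E_{n,j}}$ by $\eta_{n,j}^J$, and call the result $U_n^J$. By \eqref{e:marg} and \eqref{e:P1},
\begin{equation}\label{e:UJ}
\lim_{J\to\infty}\limsup_n\|U_n(a,\varphi)-U_n^J\|_2=0 .
\end{equation}

Expand $U_n^J$ as a finite sum over partitions into blocks $\cB_1,\dots,\cB_m$ and over labels $b_i\in\cA_J$ with $k(b_i)=|\cB_i|$. Put $y_i=x_{\cB_i}-u_n^{b_i}$. Apart from the factors $\chi$ and the normalization, the kernel of one term is
\[
\varphi\Big(\sum_iy_i+\sum_iu_n^{b_i}-u_n^a\Big)\prod_i\eta_J(y_i).
\]
By (R1), it vanishes for large $n$ unless $\bb\prec a$. If $\bb\prec a$, it converges uniformly to $\varphi(\sum_iy_i)\prod_i\eta_J(y_i)$. Approximate $\varphi(\sum_iy_i)$ uniformly on $[-J-1,J+1]^m$ by polynomials. The $L^2$ error is controlled by \eqref{e:Ma} and by $\prod_iw_n(b_i)\le Cw_n(a)$.

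There are $k!/\prod_ik(b_i)!$ ordered partitions with given block sizes, and each partition has $m!$ orderings. Lemma~\ref{l:gauss} thus gives
\[
U_n^J\longrightarrow\sum_m\ \sum_{\bb\in\cA_J^m,\ \bb\prec a}\gamma(a,\bb)\int\varphi\Big(\sum_iy_i\Big)\prod_i\eta_J(y_i)\,\hW_{b_i}(\rmd y_i).
\]
Second moments converge as well, by hypercontractivity. Let $J\to\infty$. Since $\E|U_n(a,\varphi)|^2\to\int|\varphi|^2\rmd M_a$, relation \eqref{e:UJ} and monotone convergence give \eqref{e:MN}. The series therefore converges in $L^2$, and \eqref{e:UJ} gives the convergence in law.
\end{proof}

\section{Proofs of Theorems \ref{th:1}, \ref{th:2} and \ref{th:3}}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:1}}\label{s:p1}

Let $\bb\in\cA^m$ and $q=\sum_ik(b_i)$. If $\sum_i\omega(b_i)=0$, then \eqref{e:conv} gives
\begin{equation}\label{e:Lb}
\beta_{n,q}\prod_iw_n(b_i)\le\beta_{n,q}M_{n,q}[0,L]\le C
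\end{equation}
for some $L$. After an extraction, let $\Lambda(\bb)$ be the limit of the left side. If $\sum_i\omega(b_i)\ne0$, put $\Lambda(\bb)=0$. We call $\bb$ \emph{admissible} if $\Lambda(\bb)>0$. Define
\begin{equation}\label{e:kappa}
\kappa(\bb)=\frac{\sgn(c_q)}{m!}\Big(\frac{q!\,\Lambda(\bb)}{\prod_ik(b_i)!}\Big)^{1/2}.
\end{equation}

Let $\varphi\in C_c(\R)$, and consider the term of order $q$ in $Y_n(\varphi)$. Suppose first that no resonance has order $q$ and frequency $0$. Then $\beta_{n,q}M_{n,q}[0,L]\le p_{n,q}(0,L)\to0$ by (R2). So this term tends to $0$, and by \eqref{e:Lb} no $\bb$ of total order $q$ is admissible. Otherwise there is exactly one such resonance $a_q$, and $u_n^{a_q}=0$ for large $n$. The term then equals
\[
\sgn(c_q)\,(\beta_{n,q}w_n(a_q))^{1/2}\,U_n(a_q,\varphi).
\]

By Lemma~\ref{l:L2}, high orders are uniformly small. Proposition~\ref{p:U} thus shows that $Y_n(\varphi)$ converges to the variable $Y(\varphi)$ of \eqref{e:Y}, jointly in $\varphi$, and that $F_n\to F$ vaguely. By Lemma~\ref{l:L2} again, $F$ integrates $(1+x^2)^{-1}$ and
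\begin{equation}\label{e:De}
\lim_{J\to\infty}\limsup_n\int|D_{n,t}-\eta_Je_t|^2\rmd F_n=0 .
\end{equation}
Hence $Z_n(t)\to Y(e_t)$, jointly in $t$.

It remains to bound the degree. For a polynomial $G$, it is at most the degree of $G$. Suppose now that $r(\ell)\to0$ and that \eqref{e:p} holds. Put $\bar r_n=n^{-1}\sum_{|\ell|<n}|r(\ell)|^p$, so that $\bar r_n\to0$. Since $\sigma_{2n}\le CA_n$, inequality \eqref{e:p} gives $\beta_{n,q}\le C/\bar r_n$.

Take $L=\max(L_a,1)$ and integrate $|D_{n,1/L}(\cdot-u_n^a)|^2$ against $M_{n,k(a)}$. With H\"older's inequality, this gives
\begin{equation}\label{e:w}
w_n(a)\le\frac Cn\sum_{|\ell|<n}|r(\ell)|^{k(a)}\le C\,\bar r_n^{\,\min(k(a)/p,\,1)} .
\end{equation}
If $m\ge2$ and $q>p$, then $\sum_i\min(k(b_i)/p,1)>1$, and so $\Lambda(\bb)=0$. Thus
\begin{equation}\label{e:deg}
\text{every admissible $\bb$ of length $m\ge2$ has total order $q\le p$.}
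\end{equation}
This completes the proof. \hfill$\Box$

\medskip
In the next two proofs, $Z$ is a scaling limit with index $H$. Put
\[
\varphi^s(x)=s^{1-H}\varphi(sx),\qquad\text{so that}\qquad (e_t)^s=s^{-H}e_{st}.
\]
The function $t\mapsto\int|e_t|^2\rmd F$ determines the symmetric measure $F$. So $F$ is homogeneous of degree $2-2H$ about $0$. The maps $\varphi\mapsto\varphi^s$ are therefore isometries of $L^2(F)$, and $s\mapsto\varphi^s$ is continuous. The $e_t$ span a dense subspace of $L^2(F)$, because $\int f(t)\rme^{\rmi t\cdot}\rmd t=-\int f'(t)e_t\,\rmd t$ for Schwartz functions $f$. Hence $Y(\varphi^s)$ and $Y(\varphi)$ have the same law for all $\varphi\in L^2(F)$.

\subsection{Proof of Theorem \ref{th:2}}\label{s:p2}

\emph{Proof of (a).} We may take $p=2$ in \eqref{e:p}. Then $\sigma_m^2\ge cm$, so $H\ge1/2$. By \eqref{e:deg}, the admissible $\bb$ of length $m\ge2$ are pairs $(a,\bar a)$ with $k(a)=1$. Absorbing $|\kappa(a,\bar a)|$ into $N_a$, we get
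\[
Y(\varphi)=\zeta(\varphi)+\sgn(c_2)\sum_a\hI^{(a,\bar a)}(\varphi),
\]
where $\zeta$ is Gaussian and the sum runs over the admissible pairs with $N_a\ne0$.

Only the noise $a_1$ could appear in both parts, and only if $c_1\ne0$. In that case $\beta_{n,1}w_n(a_1)$ is bounded, and $w_n(a_1)\to0$ by \eqref{e:w}. So $\beta_{n,2}w_n(a_1)^2\to0$, and $(a_1,a_1)$ is not admissible. The two parts are thus independent. The sum contains at most two real noises, and at most one if $c_1\ne0$.

Let $\varphi\in L^2(F)$ satisfy $\varphi(-x)=\overline{\varphi(x)}$. Let $K_a(\varphi)$ be the self--adjoint operator on $L^2(N_a)$ with kernel $\varphi(x-y)$. Since $\sum_aN_a*\check N_a\le F$, we have $\sum_a\|K_a(\varphi)\|_{HS}^2\le\|\varphi\|^2_{L^2(F)}$.

For $j\ge3$, the $j$th cumulant of $Y(\varphi^s)$ is a fixed non--zero multiple of $\sum_a\Tr K_a(\varphi^s)^j$, and it does not depend on $s$. By Lemma~\ref{l:eig}, the non--zero eigenvalues of each $K_a(\varphi^s)$ do not depend on $s$. By Lemma~\ref{l:two}, if the sum is not empty, then $H>1/2$ and each $N_a$ is homogeneous of degree $1-H$ about a point $z_a$, with $z_{\bar a}=-z_a$.

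Translating each $N_a$ by $-z_a$ does not change the law of the sum. So the quadratic part is a sum of independent Rosenblatt processes. The spectral measure of $\zeta$ is $F-2\sum_aN_a*\check N_a$. It is homogeneous of degree $2-2H$, so $\zeta(e_t)$ is a multiple of $B_H(t)$.

\medskip
\emph{Proof of (b).} For $H=1/2$, take $X$ i.i.d. Let $1/2<H<1$. We first construct $X$ such that $n^{-H}\sum_{\ell<[nt]}:\!X_\ell^2\!:$ converges to $\sigma B_H+\sum_i\mathcal R_i$.

Let $\lambda_j=1+1/j$ for $j\ge1$. Let $X^{j}$ be independent circular complex Gaussian sequences. The spectral density of $X^j$ is supported in $[\lambda_j-\delta_j,\lambda_j+\delta_j]$, with $\delta_j\le1/(10j^2)$. Its mass $m_j$ will satisfy $\sum_jj^4m_j<\infty$. Put $X=\sum_j2\operatorname{Re}X^j$.

For the real $\mathcal R_i$, add independent real sequences. The first has its spectrum within $1/10$ of $\pi$. The second, if there is one, has its spectrum within $1/10$ of $0$. Near these points, their spectral densities are those of the corresponding noises.

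For $j<j'$, the supports of $X^j$ and $X^{j'}$ are at distance at least $3/(10j^2)$. Since $|\sum_{\ell<n}\rme^{\rmi\ell\lambda}|\le\pi/|\lambda|$, all cross terms, together with the terms $(X^j_\ell)^2$, contribute a bounded variance. Up to this remainder, and apart from the Wick squares of the real sequences, the sum equals $\sum_jQ_{n,j}(t)$. The terms $Q_{n,j}(t)=2\sum_{\ell<[nt]}:\!|X_\ell^j|^2\!:$ are independent.

Use the even $j$ for the complex $\mathcal R_i$. Let $X^j$ have at $\lambda_j+x$, for $|x|\le\delta_j$, half the spectral density \eqref{e:frac} of the corresponding noise. Choose $\delta_j$ small enough for the condition on $m_j$. A change of variables and dominated convergence give $n^{-H}Q_{n,j}\to\mathcal R_i$. They also give the bound $n^{-2H}\Var Q_{n,j}(t)\le C_t\Var\mathcal R_i(1)$, which is summable in $i$. The same argument applies to the real sequences.

Use the odd $j$ for $\sigma B_H$. Put $\beta=5/(1-H)$. Let $X^j$ have a constant density, with $\delta_j=j^{-\beta}/10$ and $m_j=Cj^{-11/2}$. The covariance at lag $\ell$ of $2\sum_{j\text{ odd}}:\!|X^j|^2\!:$ is
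\[
4\sum_{j\text{ odd}}m_j^2\Big(\frac{\sin\delta_j\ell}{\delta_j\ell}\Big)^2\sim C'|\ell|^{2H-2},
\]
by a Riemann sum in $y=j|\ell|^{-1/\beta}$. For a suitable $C$, the covariance of $n^{-H}\sum_{j\text{ odd}}Q_{n,j}$ thus tends to that of $\sigma B_H$. Moreover,
\[
\max_{j\text{ odd}}\Var Q_{n,j}(t)\le C\max_j\,j^{-11}\,n\min(n,j^\beta)=o(n^{2H}).
\]
Hypercontractivity and Lyapunov's theorem give the convergence to $\sigma B_H$.

Finally, normalize $X$ to have variance $1$. This multiplies the limit by a positive constant. If $c_1\ne0$, the spectrum avoids a neighborhood of $0$, so the linear term of $S_n$ has a bounded variance. Since $r(\ell)\to0$, we have
\[
\Var S_n^{>2}\le C\sum_{|\ell|<n}(n-|\ell|)|r(\ell)|^3=o(n^{2H}).
\]
So the limit of \eqref{e:Zn} is \eqref{e:list}, with $A_n$ a multiple of $n^H$. \hfill$\Box$

\subsection{Proof of Theorem \ref{th:3}}\label{s:p3}

\emph{Step 1. Each diagram is self--similar.} Consider a multigraph on $\{1,\dots,l\}$ without loops, with $e_{ij}$ edges between $i$ and $j$ and with degrees $q_i\ge1$. For $t\in\R^l$, put
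\[
\Delta_n(t)=\prod_{i=1}^l\frac{c_{q_i}}{A_n}\ \sum_{\ell_1,\dots,\ell_l}\ \prod_{i<j}r(\ell_i-\ell_j)^{e_{ij}},
\]
where $\ell_i$ is summed as in $S_{[nt_i]}$. We claim that $\Delta_n(t)$ has a limit $\Delta(t)$ along the whole sequence, and that
\begin{equation}\label{e:diag}
\Delta(st)=s^{lH}\Delta(t).
\end{equation}

Let $Z_n^{(q)}$ be the component of $Z_n$ in the $q$th chaos, and let $0<\rho<1$. Evaluate $Z_n$ on $\rho X+\sqrt{1-\rho^2}X'$, and average over more and more independent copies $X'$. These averages converge to $\sum_q\rho^qZ_n^{(q)}$ in $L^2$, uniformly in $n$. By the Stone--Weierstrass theorem, linear combinations of the sequences $(\rho^q)_{q\ge1}$ approximate uniformly the indicator of any given $q$. So $Z_n^{(q)}$ is an $L^2$ limit, uniformly in $n$, of linear combinations of correlated copies of $Z_n$.

It follows that $(Z_n^{i,(q_i)})_{i\le l}$ converges along the whole sequence, for every $(\rho_{ij})$. Its moments converge by hypercontractivity. Its limit is $H$--self--similar, since $A_{[sn]}/A_n\to s^H$. By the diagram formula, $\E\prod_iZ_n^{i,(q_i)}(t_i)$ is a polynomial in the $\rho_{ij}$, $i<j$. The coefficient of $\prod\rho_{ij}^{e_{ij}}$ is $\Delta_n(t)/\prod e_{ij}!$. Correlation matrices have a non--empty interior, so the claim follows. The use of correlated copies to separate diagrams also appears in \citet{As2}.

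\medskip
\emph{Step 2. Operators attached to the resonances.} Define
\[
T_{n,k}(\varphi):L^2(\Theta_{n,k})\to L^2(M_{n,k}),\qquad T_a(\varphi):L^2(\Theta_a)\to L^2(M_a),
\]
both with kernel $\varphi(x+y)$. By \eqref{e:Theta}, $\|T_{n,k}(\varphi)\|_{HS}\le\|\varphi\|_{L^2(F_n)}$. Fix $k$, $l\ge2$ and orders $k_1,\dots,k_m$ with sum $q$. Consider the forms
\begin{align*}
\tau_n&=\Tr\prod_{i=1}^lT_{n,k}(\varphi_{2i-1})T_{n,k}(\varphi_{2i})^*,\\
\Phi_n&=\beta_{n,q}\Big\langle\Big(\bigotimes_{i=1}^mT_{n,k_i}(\psi_i)T_{n,k_i}(\psi_i')^*\Big)\varphi\circ\Sigma_m,\ \varphi'\circ\Sigma_m\Big\rangle .
\end{align*}
Each is bounded by the product of the $L^2(F_n)$ norms of its arguments. We claim that for arguments in $C_c(\R)$ they converge, along the subsequence of Section~\ref{s:p1}, to
\begin{align*}
\tau&=\sum_{k(a)=k}\Tr\prod_{i=1}^lT_a(\varphi_{2i-1})T_a(\varphi_{2i})^*,\\
\Phi&=\sum_{\bb:\ k(b_i)=k_i}\Lambda(\bb)\Big\langle\Big(\bigotimes_{i=1}^mT_{b_i}(\psi_i)T_{b_i}(\psi_i')^*\Big)\varphi\circ\Sigma_m,\ \varphi'\circ\Sigma_m\Big\rangle .
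\end{align*}
The arcs around distinct resonances of the same order are eventually disjoint. So \eqref{e:Ma} gives
\begin{equation}\label{e:dom}
\sum_{k(a)=k}M_a*\Theta_a\le F,\qquad
\sum_{\bb:\ k(b_i)=k_i}\Lambda(\bb)\,M_{b_1}*\dots*M_{b_m}\le F .
\end{equation}
Hence $\tau$ and $\Phi$ are continuous on $L^2(F)$ in each argument.

To prove the claim, write $1-\eta^J_{n,k}\le\1_{E_{n,k}^c}+\1_{E_{n,k}\setminus E^J_{n,k}}$. Apply Lemma~\ref{l:schur} and \eqref{e:P2} to the first part. Apply the Hilbert--Schmidt bound and \eqref{e:P1} to the second. This gives
\[
\lim_{J\to\infty}\limsup_n\big\|(1-\eta^J_{n,k})T_{n,k}(\varphi)\big\|_{\rm op}=0 .
\]
As $\tau_n$ has at least four factors, we may replace $T_{n,k}$ by $\eta_{n,k}^JT_{n,k}$ in both forms. For large $n$, this operator is a finite orthogonal sum over $a\in\cA_J$. The forms become integrals of compactly supported continuous functions, and they converge by \eqref{e:Ma} and (R1). Letting $J\to\infty$ proves the claim.

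By \eqref{e:De}, the convergence also holds with arguments $D_{n,t}$ in $\tau_n,\Phi_n$ and $e_t$ in $\tau,\Phi$. Now $T_{n,k}(D_{n,t})T_{n,k}(D_{n,t'})^*$ has the kernel
\[
\sum_{q'\ge k}\frac{c_{q'}^2}{q'!A_n^2}\sum_{\ell,\ell'}\rme^{\rmi(\ell x-\ell'x')/n}\,r(\ell-\ell')^{q'-k}.
\]
So with these arguments, $\tau_n$ and $\Phi_n$ are series of diagrams $\Delta_n$, with one vertex per argument. The series converge uniformly in $n$, by Lemma~\ref{l:tail}. By \eqref{e:diag} and the density of the span of the $e_t$,
\begin{equation}\label{e:inv}
\text{$\tau$ and $\Phi$ do not change when every argument $\varphi$ is replaced by $\varphi^s$.}
\end{equation}

\medskip
\emph{Step 3. Each $M_a$ is homogeneous.} For $l\ge1$, let
\[
W_a(s)=\prod_{i=1}^lT_a(\varphi^s_{2i-1})T_a(\varphi^s_{2i})^*,\qquad K_a(s)=zW_a(s)+\bar zW_a(s)^*,\quad z\in\mathbb C .
\]
By \eqref{e:inv}, $\sum_{k(a)=k}\Tr K_a(s)^j$ does not depend on $s$ for $j\ge3$. By Lemma~\ref{l:eig}, neither does $\Tr K_a(s)$, and hence neither does $\Tr W_a(s)$.

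Lemma~\ref{l:mom} now shows that $M_a$ is homogeneous of some degree $\alpha_a$ about a point $z_a$, and that $\Theta_a$ is homogeneous of degree $2-2H-\alpha_a$ about $-z_a$. By uniqueness, $z_{\bar a}=-z_a$.

\medskip
\emph{Step 4. Admissible monomials are balanced.} We show that every admissible $\bb$ satisfies
\begin{equation}\label{e:bal}
z_\bb:=\sum_iz_{b_i}=0,\qquad \alpha_\bb:=\sum_i\alpha_{b_i}=2-2H .
\end{equation}
If $z_\bb=0$, the second identity follows from \eqref{e:dom}, because two non--zero homogeneous measures about $0$ can be compared only if they have the same degree.

Fix the orders $k_i$. In $\Phi$, take $\varphi'=\varphi$ and $\psi_i=\psi'_i=\psi$, both in $C_c(\R)$. Translate $M_a$ and $\Theta_a$ so that their centers are at $0$, and let $T_a^0$ be the corresponding operators. Put $T^0_\bb=\bigotimes_iT_{b_i}^0(\psi)^*$. After a change of variables, \eqref{e:inv} says that
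\begin{equation}\label{e:sum}
\sum_\bb\Lambda(\bb)\,\|T^0_\bb f_{\bb,s}\|^2,\qquad
f_{\bb,s}(x)=s^{(2-2H-\alpha_\bb)/2}\varphi\big(\Sigma_m(x)+sz_\bb\big),
\end{equation}
does not depend on $s$.

By \eqref{e:dom}, $\sum_\bb\Lambda(\bb)\|f_{\bb,s}\|^2\le\|\varphi\|^2_{L^2(F)}$ for all $s$, and $\|T^0_\bb\|_{\rm op}\to0$ as $\bb$ leaves finite sets. So the series \eqref{e:sum} converges uniformly in $s$. Its terms with $z_\bb=0$ are constant. If $\bb$ is admissible and $z_\bb\ne0$, then $f_{\bb,s}$ is bounded in $L^2$ and its support leaves every compact set as $s\to\infty$. It thus tends weakly to $0$, and $T_\bb^0f_{\bb,s}\to0$ by compactness.

The sum of the terms with $z_\bb\ne0$ is therefore constant and tends to $0$, so each of them vanishes. But such a term is positive at $s=1$ when $\varphi,\psi\ge0$ equal $1$ on a large enough interval. Hence there is no such term, and \eqref{e:bal} holds.

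\medskip
\emph{Step 5. Each $N_a$ is homogeneous.} Let $k=k(a)$, and let $\bb\prec a$ with $\gamma(a,\bb)\ne0$. We show that $z_\bb=z_a$ and $\alpha_\bb=\alpha_a$.

We know that $w_n(a)\Theta_{n,k}[-u_n^a,L_a]\ge c>0$. The orders $q>Q$ contribute at most $F_n^{>Q}[0,2L_a]$ to this quantity. By Lemma~\ref{l:L2}, there is $q\ge k$ with
\[
\limsup_n\beta_{n,q}\,w_n(a)\,M_{n,q-k}[-u_n^a,L_a]>0 .
\]
If $q=k$, then $\omega(a)=0$, and both $(a)$ and $\bb$ are admissible. If $q>k$, then $p_{n,q-k}(-u_n^a,L_a)$ does not tend to $0$. By (R1) and (R2), there is $a'$ of order $q-k$ with $\omega(a')=-\omega(a)$. Both $(a',a)$ and $(a',b_1,\dots,b_m)$ are then admissible. In either case, \eqref{e:bal} gives the claim.

By \eqref{e:MN} and induction on the order, $N_a$ is homogeneous of degree $\alpha_a$ about $z_a$. Translate each $N_a$ by $-z_a$. By \eqref{e:bal}, this does not change $x_1+\dots+x_m$ in any admissible monomial, so it does not change the law of $Z$. The resulting Wick process is fractional with index $H$. \hfill$\Box$

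\section{Technical lemmas}\label{s:tech}

The first two lemmas were used in Section~\ref{s:lead}.

\begin{lemma}\label{l:schur}
Let $M,M'$ be finite measures on $\T_n$, and let $E\subset\T_n$ be a Borel set. The operator from $L^2(M')$ to $L^2(M)$ with kernel $\1_E(x)\1_{B(v,L)}(x+y)$ has squared norm at most
\[
C_L\sup_uM\big(E\cap B(u,1)\big)\,M'[v-u,L+1].
\]
\end{lemma}

\begin{proof}
Split $\T_n$ into arcs of length between $1$ and $2$, with centers $u_j$. By the Cauchy--Schwarz inequality, the squared norm of the image of $f$ is at most
\[
\sum_jM\big(E\cap B(u_j,1)\big)\,M'[v-u_j,L+1]\int_{B(v-u_j,L+1)}|f|^2\rmd M' .
\]
The last arcs overlap a bounded number of times.
\end{proof}

The next lemma is essentially contained in \citet{As1}. We include the short proof.

\begin{lemma}\label{l:wick}
Let $g_n^1,\dots,g_n^m$ be symmetric kernels of orders $k_1,\dots,k_m$, bounded in $L^2$. Suppose that for $1\le j<k_i$, the operator defined by $g^i_n$ between $j$ of its variables and the others tends to $0$ in norm. Suppose also that the covariances of the real and imaginary parts of the $\hI_{k_i}(g_n^i)$ converge. Then the $\hI_{k_i}(g_n^i)$ converge to a Gaussian vector $(\zeta_i)$, and the integrals of the tensor products $g_n^{i_1}\otimes\dots\otimes g_n^{i_l}$ converge jointly to $:\!\zeta_{i_1}\cdots\zeta_{i_l}\!:$.
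\end{lemma}

\begin{proof}
By multilinearity, we may assume that the integrals are real. If $0<j<\max(k_i,k_{i'})$, the contraction of $g^i_n$ with $g_n^{i'}$ over $j$ variables is bounded in norm by an operator norm times an $L^2$ norm. So it tends to $0$. The fourth moment theorem gives the Gaussian limit.

Expand $\hI(g_n^1)\,\hI(g_n^2\otimes\dots\otimes g_n^l)$ by the product formula. Consider a term in which $g_n^1$ shares $j$ variables with some $g_n^i$, where $0<j<\max(k_1,k_i)$. Contracting these variables first shows that the term tends to $0$. Therefore, up to $o(1)$ in $L^2$,
\[
\hI\Big(\bigotimes_{i\ge1}g_n^i\Big)=\hI(g_n^1)\,\hI\Big(\bigotimes_{i\ge2}g_n^i\Big)
-\sum_{i'\ge2}\E\big[\hI(g_n^1)\hI(g_n^{i'})\big]\,\hI\Big(\bigotimes_{i\ne1,i'}g_n^i\Big).
\]
This is the recursion that defines Wick products. It holds for any list of indices, and induction on $l$ completes the proof.
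\end{proof}

The remaining lemmas were used for Theorems~\ref{th:2} and~\ref{th:3}.

\begin{lemma}\label{l:eig}
Let $K_a(s)$, $s>0$, be countably many self--adjoint operators, norm continuous in $s$, with $\sum_a\|K_a(s)\|_{HS}^2<\infty$. Suppose that $\sum_a\Tr K_a(s)^j$ does not depend on $s$, for every $j\ge3$. Then the non--zero eigenvalues of each $K_a(s)$, with their multiplicities, do not depend on $s$.
\end{lemma}

\begin{proof}
The power sums of order $j\ge3$ determine the non--zero eigenvalues of $\bigoplus_aK_a(s)$. These therefore form a fixed countable set. Consider the $i$th largest positive eigenvalue of $K_a(s)$, taken to be $0$ if there is none. It is continuous in $s$ and takes countably many values, so it is constant. The same holds for the negative eigenvalues.
\end{proof}

Let $M$ and $\Theta$ be non--zero Radon measures on $\R$ such that $M*\Theta$ is Radon, and put $\mathsf m=M\otimes\Theta$. Let $\mathsf m^s$ be $s^{2-2H}$ times the image of $\mathsf m$ under $(x,y)\mapsto(sx,sy)$. A \emph{shift} is a map $(x,y)\mapsto(x+u,y-u)$.

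\begin{lemma}\label{l:fix}
Suppose that for every $s>0$, $\mathsf m^s$ is the image of $\mathsf m$ under a shift. Then there is a unique pair $(z,\alpha)$ such that $M$ is homogeneous of degree $\alpha$ about $z$ and $\Theta$ is homogeneous of degree $2-2H-\alpha$ about $-z$.
\end{lemma}

\begin{proof}
Strips $\{|x+y|\le L\}$ have finite mass, so $\mathsf m$ is not invariant under any non--trivial shift. For each $s$, there is thus a unique map $g_s(x,y)=(sx+u_s,sy-u_s)$ that sends $\mathsf m$ to $s^{2H-2}\mathsf m$. By uniqueness, $g_sg_{s'}=g_{ss'}$. So the $g_s$ commute, and they all fix the unique fixed point $(z,-z)$ of $g_2$.

It follows that $\mathsf m$ is homogeneous of degree $2-2H$ about $(z,-z)$. As $\mathsf m$ is a product, $M(z+sB)=c(s)M(z+B)$ for some function $c$. This function is multiplicative and non--decreasing, so it is a power of $s$.
\end{proof}

The next lemma is related to the fact that higher order autocorrelations determine a function up to translation \citep{AK}.

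\begin{lemma}\label{l:mom}
Let $T(\varphi):L^2(\Theta)\to L^2(M)$ have kernel $\varphi(x+y)$. Suppose that $\Tr\prod_{i=1}^lT(\varphi^s_{2i-1})T(\varphi^s_{2i})^*$ does not depend on $s$, for all $l\ge1$ and all $\varphi_i\in C_c(\R)$. Then the conclusion of Lemma~\ref{l:fix} holds.
\end{lemma}

\begin{proof}
Let $\theta(x,y)=(x_i+y_i,\,x_{i+1}+y_i)_{i\le l}$, with $x_{l+1}=x_1$. The hypothesis says that $\mathsf m^{\otimes l}$ and $(\mathsf m^s)^{\otimes l}$ have the same image under $\theta$. This image is a Radon measure. The kernel of the linear map $\theta$ consists of the shifts common to all $l$ points.

For real $h\in C_c(\R^2)$, put $\Psi_h(u)=\int h(x-u,y+u)\,\mathsf m(\rmd x,\rmd y)$. Define $\Psi^s_h$ in the same way from $\mathsf m^s$. These functions are continuous and integrable, and they vanish at infinity. The function
\[
(x,y)\mapsto\int\prod_{i=1}^lh_i(x_i-u,y_i+u)\,\rmd u
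\]
is invariant under common shifts, so it is a function of $\theta$. Hence $\int\prod_i\Psi_{h_i}\rmd u=\int\prod_i\Psi^s_{h_i}\rmd u$.

Fix $h_1,\dots,h_j$. Let $\Psi=(\Psi_{h_i})_{i\le j}$ and $\Psi^s=(\Psi^s_{h_i})_{i\le j}$. The image of $|\Psi|^2\rmd u$ under $\Psi$ and the image of $|\Psi^s|^2\rmd u$ under $\Psi^s$ are compactly supported and have the same moments. They are therefore equal. Comparing supports, we see that $\Psi$ and $\Psi^s$ take the same non--zero values.

Choose $h_1$ with $\Psi^s_{h_1}(0)\ne0$. For every finite family containing $h_1$, the set $\{u:\Psi(u)=\Psi^s(0)\}$ is compact and non--empty. By compactness, there is $u$ with $\Psi_h(u)=\Psi_h^s(0)$ for all $h$. So $\mathsf m^s$ is a shift of $\mathsf m$, and Lemma~\ref{l:fix} applies.
\end{proof}

In Theorem~\ref{th:2}, only symmetrized traces are available. The last lemma deals with this. Its combinatorial part is in the spirit of the theorem of \citet{Lo} on matrices with equal principal minors.

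\begin{lemma}\label{l:two}
Let $N\ne0$ be a Radon measure with $N*\check N\le F$, and let $K(\varphi)$ have kernel $\varphi(x-y)$ on $L^2(N)$. Suppose that $\Tr K(\varphi^s)^j$ does not depend on $s$, for $j=2,3,4$ and all $\varphi\in L^2(F)$ with $\varphi(-x)=\overline{\varphi(x)}$. Then $H>1/2$, and $N$ is homogeneous of degree $1-H$ about a unique point.
\end{lemma}

\begin{proof}
The case $j=2$ shows that $N*\check N$ is homogeneous of degree $2-2H$ about $0$. If $H=1$, it is a point mass, and so is $N$. Assume now that $H<1$.

The measure $N$ is tempered, by \eqref{e:conv}. Let $R(t)=\int\rme^{\rmi tx}N(\rmd x)$ in the sense of distributions. Let $\varrho$ be the Fourier transform of a smooth, compactly supported, positive definite probability density. Then $N_\varepsilon=\varrho(\varepsilon\cdot)N$ is a finite measure, $N_\varepsilon\le N$, and its transform $R_\varepsilon$ is a mollification of $R$. For a Gaussian density $f$,
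\[
\int f|R_\varepsilon|^2=\int\widehat f\,\rmd(N_\varepsilon*\check N_\varepsilon)\le\int\widehat f\,\rmd F<\infty .
\]
So $R\in L^2_{\rm loc}$ and $R_\varepsilon\to R$ in $L^2_{\rm loc}$. Thus $|R|^2$ is the Fourier transform of $N*\check N$. It is even, homogeneous and locally integrable. Therefore $H>1/2$ and $|R(t)|=c|t|^{H-1}$.

Let $\varphi(x)=\int f(t)\rme^{\rmi tx}\rmd t$, with $f\in C_c^\infty$ real, and put $R^s(t)=s^{1-H}R(st)$. Then
\[
\Tr K(\varphi^s)^j=\int\prod_{i=1}^jf(t_i)R^s(t_i-t_{i+1})\,\rmd t,\qquad t_{j+1}=t_1 .
\]
This is clear for $N_\varepsilon$, and both sides pass to the limit. By polarization, the symmetrized cyclic products of $R$ and of $R^s$ agree almost everywhere, for $j=3$ and $j=4$.

Fix $s$, and write $\mathsf e=R/|R|$ and $\mathsf e'=R^s/|R|$. For points $t_i$, let $\mathsf t_{ijk}=\mathsf e(t_i-t_j)\mathsf e(t_j-t_k)\mathsf e(t_k-t_i)$, and define $\mathsf t'_{ijk}$ in the same way from $\mathsf e'$. The case $j=3$ gives $\operatorname{Re}\mathsf t'=\operatorname{Re}\mathsf t$. So almost every triangle is \emph{kept} ($\mathsf t'=\mathsf t$) or \emph{conjugated} ($\mathsf t'=\bar{\mathsf t}$), and it is both when $\mathsf t$ is real.

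We claim that in almost every quadruple, all four triangles are kept or all four are conjugated. Put
\[
(v_1,v_2,v_3,v_4)=(\mathsf t_{123},\mathsf t_{134},\mathsf t_{142},\mathsf t_{243}).
\]
Then $v_1v_2v_3v_4=1$, and the three cycles of length four have phases $v_1v_2$, $v_1v_3$ and $v_1v_4$. The case $j=4$ says that $\sum_{i=2}^4w_i\operatorname{Re}(v_1v_i)$ is the same for $\mathsf e$ and for $\mathsf e'$. The weights $w_i>0$ are products of factors $|t_k-t_l|^{H-1}$, and they are distinct almost everywhere.

Suppose that the claim fails. Since the product of the $v'_i$ is also $1$, the product of the conjugated $v_i$ is real, and so is the product of the kept ones. Hence all four $v_i$ are non--real, two are conjugated and two are kept. By symmetry, we may assume that $v_1$ and $v_2$ are conjugated. Then $v_1v_2=v_3v_4=\epsilon\in\{-1,1\}$, and the weighted sum changes by
\[
2(w_3-\epsilon w_4)\operatorname{Im}v_1\operatorname{Im}v_3\ne0 .
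\]
This contradiction proves the claim.

By translation invariance, we may add a base point $t_0=0$. Suppose that non--real kept triangles $(0,t_1,t_2)$ and non--real conjugated triangles $(0,t_3,t_4)$ both have positive measure. Choose such points for which the claim holds in all quadruples. For $i\in\{1,2\}$ and $k\in\{3,4\}$, the triangle $\mathsf t_{0ik}$ lies in a kept quadruple and in a conjugated one, so it is real. Then $\mathsf t_{123}=\pm\mathsf t_{012}$ is non--real and kept, while $\mathsf t_{134}=\pm\mathsf t_{034}$ is non--real and conjugated. This contradicts the claim.

So almost all triangles through $0$ are kept, or almost all are conjugated. In the first case, $h=\mathsf e'/\mathsf e$ satisfies $h(t-t')=h(t)\overline{h(t')}$ almost everywhere, so it is a character. In the second case, the same holds for $\mathsf e'/\bar{\mathsf e}$. Thus $R^s(t)$ equals $\rme^{\rmi bt}R(t)$ or $\rme^{\rmi bt}\overline{R(t)}$, for some real $b$. Applying this twice with $\sqrt s$ shows that the first form holds for every $s$.

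Lemma~\ref{l:fix} therefore applies with $M=N$ and $\Theta=\check N$. These two measures have the same degree, which must be $1-H$.
\end{proof}

\appendix
\section{Integral representations}\label{s:app}

Let $\nu$ be a $\sigma$--finite measure on a space with a measure--preserving involution $x\mapsto-x$. We use $\T_n$, and $\cA\times\R$ with $(a,x)\mapsto(\bar a,-x)$. The functions $h\in L^2(\nu)$ with $h(-x)=\overline{h(x)}$ form a real Hilbert space. Let $\hI_1$ be the isonormal process on it, extended by complex linearity.

The multiple integral $\hI_q$ is the continuous linear extension of
\[
h_1\otimes\dots\otimes h_q\mapsto\ :\!\hI_1(h_1)\cdots\hI_1(h_q)\!: .
\]
When $\nu$ has no atoms, this is the usual multiple Wiener--It\^o integral in the spectral domain. We use the following facts, for which see \citet{Ja} and \citet{Ma14}.
\begin{enumerate}[label=(\roman*)]
\item One has $\E|\hI_q(g)|^2\le q!\|g\|^2$, with equality for symmetric $g$. Different orders are orthogonal. The conjugate of $\hI_q(g)$ is $\hI_q(\overline{g(-\cdot)})$. If $\hI_1(h)$ is standard normal, then $H_q(\hI_1(h))=\hI_q(h^{\otimes q})$.
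\item \emph{Product formula.} The product $\hI_q(g)\hI_{q'}(g')$ is the sum of the integrals of the contractions of $g$ with $g'$, over all partial pairings of their variables. A contraction pairs $x$ with $-x$ and integrates.
\item \emph{Diagram formula.} For jointly Gaussian standard variables $\zeta_i$,
\[
\E\prod_i\frac{H_{q_i}(\zeta_i)}{q_i!}=\sum\ \prod_{i<j}\frac{(\E\zeta_i\zeta_j)^{e_{ij}}}{e_{ij}!},
\]
where the sum runs over the multigraphs without loops with degrees $q_i$.
\item \emph{Hypercontractivity.} A real sum $V$ of integrals of orders at most $Q$ satisfies $\|V\|_p\le(p-1)^{Q/2}\|V\|_2$ for $p\ge2$.
\item \emph{Fourth moment theorem} \citep{NP,PT}. Consider a vector of real multiple integrals of fixed orders, with symmetric kernels. Suppose that its covariance converges, and that the contraction of each kernel of order $k$ with itself over $j$ variables tends to $0$ for $1\le j<k$. Then the vector converges in law to a Gaussian vector.
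\end{enumerate}

\end{document}
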